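# Ultra-hard fluid at the horizon of an extreme black hole

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known stationary flow of an ultra-hard fluid onto a moving Kerr-Newman black hole has infinite density at an extreme horizon. We construct an exact time-dependent test flow which is smooth at the horizon for any velocity and all $a^2+Q^2\le M^2$. Its late-time form is elementary, with errors uniform up to and including the extreme case. For an extreme or near-extreme Reissner-Nordström black hole we then solve the problem with full back reaction, with rigorous error bounds. The density at the horizon of an initially extreme black hole is expressed through Airy functions. For a small ambient density $\rho_\infty$ it peaks at $0.384\,(\rho_\infty/M)^{2/3}$, so that the gravitational field of the fluid remains weak.

## I. Introduction

Petrich, Shapiro and Teukolsky [1] found in closed form the stationary flow of an ultra-hard fluid, $p=\rho$, onto a moving Kerr black hole. Babichev, Chernov, Dokuchaev and Eroshenko [2] extended it to the Kerr-Newman metric. Their solution fails for an extreme black hole, because its density diverges at the horizon. They concluded that the test fluid approximation is always violated in this case, and left the problem with back reaction open. Below we give a regular test flow for the whole Kerr-Newman family, and we solve the back reaction problem in spherical symmetry.

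The stationary flow has since been written in horizon-penetrating coordinates [3,4] (see also [5]), but this does not remove the divergence. Back reaction has been treated by inserting a test flow into the Einstein equations [6–8]. Dokuchaev and Eroshenko [6] found that this expansion breaks down in the extreme limit. It is also known that an influx of neutral matter splits an extreme horizon in two [8,9]. These works do not determine the density of the ultra-hard fluid during the splitting.

The divergence is related to the horizon instability discovered by Aretakis [10,11]. The back reaction of this instability was studied numerically in [12], in a near-horizon model in [13], and rigorously by Angelopoulos, Kehle and Unger [14,15]. There the scalar field is a bounded perturbation of finite energy. In accretion the field grows linearly in time and the black hole keeps gaining mass, so those results do not apply. We do borrow the weighted energy method used in [10,14].

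We set $G=c=1$ and use the signature $(-+++)$. An irrotational ultra-hard fluid is described by a potential obeying $\Box\psi=0$ [1,2], normalized so that

$$
T_{\mu\nu}=2\rho_\infty\left[\psi_{,\mu}\psi_{,\nu}-\tfrac12 g_{\mu\nu}(\nabla\psi)^2\right],\qquad \rho=-\rho_\infty(\nabla\psi)^2 . \tag{1}
$$

The four-velocity is directed along $\nabla\psi$, so $\psi$ represents a fluid only where its gradient is timelike. We check this for all flows below. The notation $F\lesssim G$ means $F\le CG$, and $F\asymp G$ means $F\lesssim G\lesssim F$.

The test flow is constructed in Sec. II. In Sec. III we include the back reaction and find the maximum of the density. Section IV summarizes the results and their scope. The longer estimates are proved in the Appendices.

## II. Test fluid in the Kerr-Newman metric

### A. Wave equation and stationary flow

We use the ingoing coordinates $(v,r,\theta,\phi)$, which are regular at the future horizon, and denote

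$$
x=r-M,\quad d=\sqrt{M^2-a^2-Q^2},\quad r_\pm=M\pm d,\quad \Delta=x^2-d^2,
$$

$$
\Sigma=r^2+a^2\cos^2\theta,\quad A=r^2+a^2,\quad A_+=r_+^2+a^2 .
$$

The inverse metric and the wave operator are

$$
\Sigma(\nabla\psi)^2=\Delta\psi_r^2+2\psi_r(A\psi_v+a\psi_\phi)+\psi_\theta^2+\Big(\frac{\psi_\phi}{\sin\theta}+a\sin\theta\,\psi_v\Big)^2, \tag{2}
$$

$$
\Sigma\Box=\partial_r\Delta\partial_r+2A\partial_v\partial_r+2r\partial_v+2a(\partial_r+\partial_v)\partial_\phi+a^2\sin^2\theta\,\partial_v^2+\nabla_S^2, \tag{3}
$$

where $\nabla_S^2$ is the Laplacian on the unit sphere.

Let the distant fluid move with speed $V<1$ in the direction $(\theta_0,\phi_0)$, and let $\gamma=(1-V^2)^{-1/2}$. The solution of [2] takes the form

$$
\psi=\gamma\left[-v+r+2M\ln(r-r_-)+X\right], \tag{4}
$$

$$
X=V\left\{x\cos\theta\cos\theta_0+\sin\theta\sin\theta_0\,{\rm Re}\big[(x+ia)e^{i(\phi-\phi_0)}\big]\right\}. \tag{5}
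$$

The function $X$ solves the wave equation by itself and is smooth also for $d=0$. Only the remaining part of (4) has to be replaced.

### B. Regular flow onto moving black hole

In this subsection $M=1$, and all constants are independent of $a$ and $Q$. We superpose modes $e^{sv}R(r)S(\theta)$ with small complex $s$. That growth at an extreme horizon comes from a branch point in the frequency plane is known from [16,17]. The separated equations are

$$
\nabla_S^2S+a^2s^2\sin^2\theta\,S=-\Lambda S,\qquad (\Delta R')'+2sAR'+(2sr-\Lambda)R=0 . \tag{6}
$$

The zero eigenvalue of $\nabla_S^2$ is simple. It therefore continues analytically to a branch with $\Lambda=O(s^2)$ and $S=1+O(s^2)$, the latter together with its derivatives.

For the radial equation we define $w$ by

$$
x=d\coth(wd),\qquad \partial_w=-\Delta\,\partial_r , \tag{7}
$$

with $x=1/w$ if $d=0$. The horizon is at $w=+\infty$. We work in the half-plane ${\rm Re}\,w\ge w|_{r=3}$, and a bar means that a function is evaluated at ${\rm Re}\,w$. Then $|\Delta|\le\bar\Delta$ and $|x-d|\le\bar x-d$.

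For $|\arg s|\le3\pi/4$, integrals from $w$ to $\infty$ are taken along the ray $w'=w+te^{-i(\arg s)/2}$, $t\ge0$. Both ${\rm Re}\,w'$ and ${\rm Re}(sw')/|s|$ increase along it at a rate of at least $\cos(3\pi/8)$. Define

$$
\mathcal KF=\int_w^\infty e^{-2sA_+(w'-w)}F(w')\,dw' ,
$$

which inverts $2sA_+-\partial_w$. If $|F|\le\bar\Delta$, then

$$
|\mathcal KF|\lesssim\min\Big(\frac{\bar\Delta}{|s|},\ \bar x-d\Big)\lesssim\frac{\bar\Delta}{|s|+\bar x}. \tag{8}
$$

With $N=\Delta R'$, the radial equation follows from

$$
N=-\mathcal K\big[(2sr-\Lambda)\Delta R+2s(A-A_+)N\big],\qquad R=1+\int_w^\infty N\,dw' . \tag{9}
$$

On holomorphic functions of $w$ we use the norm $\|N\|=\sup|N|(|s|+\bar x)/\bar\Delta$, and we put $\ell=\ln(1/|s|)$. Then $|R-1|\lesssim\ell\|N\|$ and $|(A-A_+)N|\lesssim\|N\|\bar\Delta$. By (8), the part of (9) linear in $N$ has norm $O(|s|\ell)$, and the inhomogeneous term has norm $O(|s|)$. Iteration thus converges for $0<|s|\le s_0$, where $s_0$ is a small constant. The solution is holomorphic in $s$, since the rays can be tilted slightly without changing the integrals.

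From $-\partial_w\Delta=2x\Delta$ we get $\mathcal K[2x\Delta]=\Delta-2sA_+\mathcal K\Delta$. The first iteration then gives, for real $r\in[r_+,3]$,

$$
R=1+O(|s|\ell),\qquad R'=-s\Big(1+\frac{2\mathcal K\Delta}{\Delta}\Big)+O\Big(\frac{|s|^2\ell}{|s|+x}\Big). \tag{10}
$$

The second solution of (6) behaves as $e^{2sA_+w}$, up to a power of $w$, and is unbounded along our rays. Hence for $d>0$ the function $R$ is the Frobenius solution analytic at $r_+$. For $d=0$ it is the recessive solution at an irregular singular point of rank one. That solution has an asymptotic power series in $1/w=x$ for $|\arg(sw)|<3\pi/2$, which can be differentiated term by term [18]. In both cases $R$ is smooth up to and including the horizon.

Let $\Gamma$ be the arc $|s|=s_0$, $|\arg s|\le3\pi/4$, oriented counterclockwise. We obtain the real solution

$$
\boxed{\ \psi=\gamma(\Phi+X),\qquad \Phi=-\frac1{2\pi i}\int_\Gamma e^{sv}R(s,r)\,S(s,\theta)\,\frac{ds}{s^2}.\ } \tag{11}
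$$

It is exact and smooth in $r\ge r_+$ for all $a^2+Q^2\le M^2$.

To evaluate it at large $v$, deform $\Gamma$ into the two rays $\arg s=\pm3\pi/4$ joined by the arc $|s|=1/v$. On this contour $|s|\ge1/v$ and $|e^{sv}|\lesssim e^{-|s|v/2}$, so that

$$
\int|e^{sv}|\,\ell\,|ds|\lesssim\eta,\qquad \eta\equiv\frac{\ln v}{v}.
$$

The remainders in (10) and in $S$ therefore contribute $O(\eta)$ to $\Phi_v$ and $\Phi_\theta$, and $O\big(\eta/(x+1/v)\big)$ to $\Phi_r$.

In the leading terms the rays can be extended to infinity with an exponentially small error. This gives inverse Laplace transforms. The only nontrivial one is

$$
\frac1{2\pi i}\int e^{sv}\,\mathcal K\Delta\,\frac{ds}{s}=\int_w^{w+v/2A_+}\Delta\,dw'=\frac{\Delta}{z}, \tag{12}
$$

where we used the addition formula for $\coth$ and defined

$$
z=r-M+d\coth\frac{vd}{2A_+}. \tag{13}
$$

Since $z\asymp x+1/v$, we arrive at

$$
\Phi_v=-1+O(\eta),\qquad \Phi_\theta=O(\eta),\qquad \Phi_r=\Big(1+\frac{2M}{z}\Big)\big[1+O(\eta)\big]. \tag{14}
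$$

Appendix A extends (14) from $r\le3$ to the expanding region $r_+\le r\le c_0v$, with a constant $c_0>0$. In the outer part of this region the flow is the prescribed uniform wind.

Thus the gradient is that of the stationary solution (4), with $r-r_-$ replaced by $z$. For $d>0$ the solution of [2] is recovered when $v\gg A_+/d$. For $d=0$ we have $z=r-M+2A_+/v$, which is positive at the horizon.

### C. Density and extreme limit

Put $k=2M/z$ and $Y=1+X_r>0$. Let $H$ be the value of $-\Sigma(\nabla\psi)^2/\gamma^2$ computed from the leading terms of (14).

The angular terms in (2) can be eliminated by comparison with flat space. Replace both $\Delta$ and $A$ in (2) by $x^2+a^2$, and $\Sigma$ by $x^2+a^2\cos^2\theta$. The result is the Minkowski metric with time $v-x$ and Cartesian coordinates $x_1+ix_2=(x+ia)e^{i\phi}\sin\theta$, $x_3=x\cos\theta$. There $-v+x+X$ is a linear function whose gradient has square $V^2-1$. Subtracting this identity from (2), we find

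$$
\begin{aligned}
H={}&(1-V^2)(x^2+a^2\cos^2\theta)+(a^2+d^2)Y^2\\
&+2Y(M^2+2Mx-k\Delta)+k(2A-2aX_\phi-k\Delta).
\end{aligned} \tag{15}
$$

For $r\ge r_+$ we have $k\Delta\le2Mx$ and $|aX_\phi|\le Mx+a^2$. All four terms are therefore nonnegative, and the last is at least $2k(x^2+M^2)\ge kr^2$. It follows that $H\gtrsim\gamma^{-2}(1+k)r^2$. The errors in (14) change $H$ by $O(\eta)(1+k)r^2$, and hence

$$
\rho=\gamma^2\rho_\infty\frac H\Sigma\,\big[1+O(\gamma^2\eta)\big]. \tag{16}
$$

So after a time which depends only on $M$ and $V$, the solution (11) is a fluid throughout $r_+\le r\le c_0v$. Its velocity is future directed because $\psi_r>0$.

At the horizon of an extreme black hole $k=Mv/A_+$, and (16) becomes

$$
\rho\simeq\frac{2\gamma^2\rho_\infty Mv}{M^2+a^2\cos^2\theta}\left[1+\frac{a^2V\sin\theta_0\sin\theta\cos(\phi-\phi_0)}{M^2+a^2}\right]. \tag{17}
$$

The density is finite at every moment and grows linearly. The divergence found in [2] is the limit $v\to\infty$.

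The growth of $\psi_r$ is not special to our solution. Integrating (3) over a section of an extreme horizon gives the Aretakis conservation law [10,11],

$$
\oint\big(2A_+\psi_r+2M\psi+a^2\sin^2\theta\,\psi_v\big)\,d\Omega={\rm const}.
$$

Any smooth flow with $\psi_v\to-\gamma$ therefore has mean value $\psi_r\simeq\gamma Mv/A_+$ there. We now show how back reaction stops this growth.

## III. Accretion with back reaction

### A. Metric and field equations

Consider a spherically symmetric neutral fluid around a black hole of charge $Q$. We use units $|Q|=1$ and define $\epsilon^2=8\pi\rho_\infty$. The metric is

$$
ds^2=-e^{2\beta}f\,dv^2+2e^\beta dv\,dr+r^2d\Omega^2,\qquad f=1-\frac{2m}{r}+\frac1{r^2}, \tag{18}
$$

where $\beta$ and $m$ depend on $v$ and $r$. Put $g=e^\beta f$, and let $D=\partial_v+\frac12g\,\partial_r$ be the derivative along outgoing light rays. In terms of $Z=r\psi_r$ and $P=-rD\psi$, the wave equation and the Einstein equations read

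$$
Z_v+\tfrac12(gZ)_r=\frac Pr,\qquad P_r=\frac{gZ}{2r}, \tag{19}
$$

$$
\beta_r=\frac{\epsilon^2Z^2}{r},\qquad m_r=\tfrac12\epsilon^2fZ^2,\qquad m_v=\epsilon^2e^{-\beta}\big(P^2-\tfrac14g^2Z^2\big). \tag{20}
$$

The density is

$$
\rho=2\rho_\infty e^{-\beta}PZ/r^2 . \tag{21}
$$

An infinite self-gravitating medium cannot stay uniform and static. We therefore specify the supply of fluid by its Bernoulli constant on a sphere of any fixed radius $L\ge2$:

$$
\beta(v,L)=0,\qquad |\psi_v(v,L)+1|\le K_0/v . \tag{22}
$$

The first condition normalizes $v$. In the second, $\psi_v(v,L)$ is a prescribed smooth function and $K_0$ is an arbitrary constant. The flow will be continued beyond this sphere, and $\rho_\infty$ will turn out to be its density at large distances.

### B. Flow onto extreme and near-extreme black hole

Define

$$
M(v)=m(v,1),\qquad \mu=M-1,\qquad r_\pm(v)=M\pm\sqrt{M^2-1}.
$$

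For $\mu\ge0$ the sphere $r=1$ is trapped or marginally trapped, so it suffices to consider $r\ge1$.

Guided by Sec. II, we replace $r_-$ in the stationary flow by a moving radius $1-b(v)$. We put $z=r-1+b$ and compare the true flow with

$$
Z_*=r\Big(1+\frac{2M}{z}\Big),\qquad P_*=\frac{r^2+r_+^2}{2r}. \tag{23}
$$

When (23) is inserted into (19), the terms of order $z^{-2}$ cancel at $r=1$ if $b$ obeys the Riccati equation

$$
\dot b=\mu(1-b)-\tfrac12b^2,\qquad b(v_0)=2/v_0 . \tag{24}
$$

Here $v_0\ge4$ is the initial time. We allow all smooth initial data on $1\le r\le L$ such that

$$
0\le\mu(v_0)\le c_1v_0^{-2},\qquad |Z/Z_*-1|\le K_0v_0^{-1/2}. \tag{25}
$$

The exactly extreme case $\mu(v_0)=0$ is included. With $v_0=4$ and a suitable $K_0$, any smooth initial profile $Z$ is included as well.

The following result is proved in Appendix B.

*There are positive constants $c_1$ and $C$, depending only on $L$ and $K_0$, with this property. For each $v_0\ge4$ and all sufficiently small $\epsilon$, the problem (19), (20), (22), (25) has a unique smooth solution on $v_0\le v\le c_1\epsilon^{-2}$, $1\le r\le L$. It satisfies*

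$$
\Big|\frac Z{Z_*}-1\Big|+\Big|\frac P{P_*}-1\Big|+\Big|\frac{\dot M}{8\pi\rho_\infty r_+^2}-1\Big|\le\frac C{\sqrt v}, \tag{26}
$$

$$
b\ge\epsilon^{2/3}/C,\qquad |\beta|\le C\epsilon^{4/3},\qquad |m-M|\le C\epsilon^2 . \tag{27}
$$

*The solution extends smoothly to $L\le r\le c_1\min(v-v_0,\epsilon^{-1})$. In both regions*

$$
\boxed{\ \rho=\rho_\infty\Big(1+\frac{r_+^2}{r^2}\Big)\Big(1+\frac{2M}{r-1+b}\Big)\Big[1+O\big(v^{-1/2}+\epsilon r\big)\Big].\ } \tag{28}
$$

By (26), $P$ and $Z$ are positive for $v>C^2$. The solution is thus a fluid after a time independent of $\epsilon$, and from the very beginning if $v_0>C^2$. The time interval is long enough for the mass to grow by a fixed fraction. The radial range reaches a fixed fraction of the Jeans length $\epsilon^{-1}$, and $\rho\simeq\rho_\infty$ for $1\ll r\ll\epsilon^{-1}$.

Equation (26) shows that the accretion rate $\dot M=4\pi r_+^2(\rho_\infty+p_\infty)$ of [2] remains valid when the black hole starts from the extreme state. Equations (27) and (28) give, in ordinary units,

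$$
\rho M^2\lesssim(\rho_\infty M^2)^{2/3}. \tag{29}
$$

This bound is uniform in the initial distance from extremality. No tuning of $\rho_\infty$ to that distance is needed to keep the density small.

### C. Maximum of the density

Let the black hole be initially extreme, $\mu(v_0)=0$, with mass $M_0=|Q|$. Introduce

$$
\lambda=(4\pi\rho_\infty M_0^2)^{1/3},\qquad \tau=\lambda v/M_0 ,
$$

so that $\epsilon^2=2\lambda^3$ in our units. We let $\lambda\to0$ with $L$, $K_0$, $v_0$ fixed and $\tau$ bounded.

Integrating $\dot M$ from (26) gives $\mu=2\lambda^2[\tau+O(\lambda^{1/2})]$. Also $\mu b=O(\lambda^3)$, by (B3) below. The substitution $b=2\lambda\,y'(\tau)/y(\tau)$ turns (24) into

$$
y''=\big[\tau+O(\lambda^{1/2})\big]\,y,\qquad y(\lambda v_0)=\lambda v_0,\quad y'(\lambda v_0)=1 .
$$

By continuous dependence for linear equations, $y$ and $y'$ differ by $O(\lambda^{1/2})$ from the solution of the Airy equation with $y(0)=0$, $y'(0)=1$ and from its derivative. On compact intervals of $\tau>0$ we thus have $b=2\lambda B(\tau)[1+O(\lambda^{1/2})]$, where

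$$
B(\tau)=\frac{{\rm Bi}'(\tau)-\sqrt3\,{\rm Ai}'(\tau)}{{\rm Bi}(\tau)-\sqrt3\,{\rm Ai}(\tau)}=\frac{1+\tau^3/3+\tau^6/72+\dots}{\tau+\tau^4/12+\tau^7/504+\dots}. \tag{30}
$$

By (27), the apparent horizon $f=0$ lies at $r-1=2\lambda\sqrt\tau\,[1+O(\lambda^{1/2})]$. Equation (28) gives the density there:

$$
\boxed{\ \rho_H=\frac{2\rho_\infty}{\lambda\,[\sqrt\tau+B(\tau)]}\,\big[1+O(\lambda^{1/2})\big].\ } \tag{31}
$$

The leading term depends neither on the initial profile nor on $L$.

For $\tau\ll1$ we have $B\simeq1/\tau$ and $\rho_H\simeq2\rho_\infty v/M_0$. This is the test fluid result (17) with $a=V=0$. For $\tau\gg1$ we have $B\simeq\sqrt\tau$ and $\rho_H\simeq4\rho_\infty r_+/(r_+-r_-)$. This is the stationary value of [2] for the instantaneous, non-extreme black hole.

Outside compact intervals of $\tau$, the estimates (B2) and (B3) give $\rho_H\lesssim(\rho_\infty/\lambda)\min(\tau,\tau^{-1/2})$. The maximum of (31) is therefore the maximum over the whole evolution. From the series (30), the least value of $\sqrt\tau+B$ is $2.241$, attained at $\tau\simeq1.02$. Hence

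$$
\rho_H^{\max}\simeq0.384\Big(\frac{\rho_\infty}{M_0}\Big)^{2/3}\qquad\text{at}\qquad v\simeq1.02\Big(\frac{M_0}{4\pi\rho_\infty}\Big)^{1/3}. \tag{32}
$$

In particular, the exponent $2/3$ in (29) is sharp.

## IV. Conclusion

The infinite density of the ultra-hard fluid at an extreme horizon is a consequence of assuming stationarity. The exact test flow (11) is regular for every moving Kerr-Newman black hole, including the extreme one. It tends to the flow of [2] outside the horizon, while at an extreme horizon its density grows linearly in time.

For a non-rotating black hole at rest we followed the flow in the full Einstein-Maxwell theory. The test fluid approximation holds until $v\sim(M/\rho_\infty)^{1/3}$. The accreted mass then separates the two horizons enough to stop the growth. The density passes through the maximum (32), and the flow becomes quasi-stationary. All three stages are described by Eqs. (24) and (28).

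With rotation or motion our results concern the test fluid only, and (11) is a particular solution, controlled in the region $r\le c_0v$. We expect a bound like (29) to hold with back reaction in that case too, but we have not proved it.

## Appendix A: Test flow at large distances

For $r\ge3$, let $R_1$ and $R_2$ solve the radial equation (6) with $(R,N)=(1,0)$ and $(0,1)$ at $r=3$. They are analytic in the full disk $|s|\le s_0$. Integrating

$$
N'=-2s(A/\Delta)N-(2sr-\Lambda)R
$$

gives

$$
e^{-C|s|r}|R'|\lesssim\frac{|N(3)|}{r^2}+|s|\sup_{r'\le r}e^{-C|s|r'}|R(r')| .
$$

By the Gronwall inequality, $R_1$, $R_1'/s$, $R_2$ and $R_2'$ are $O(e^{C'|s|r})$.

At $r=3$ we have $\mathcal K\Delta=x-d+O(|s|\ell)$, since $\bar\Delta\le({\rm Re}\,w)^{-2}$. Equation (10) then yields $N(3)=-s(9-r_+^2)+O(|s|^2\ell)$. Therefore

$$
R=\tilde R+O(|s|\ell)\,R_1+O(|s|^2\ell)\,R_2,
$$

with coefficients independent of $r$, where

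$$
\tilde R=R_1-s(9-r_+^2)R_2=1-s\int_3^r\frac{r'^2-r_+^2}{\Delta}\,dr'+O(s^2).
$$

For $r\le c_0v$ with small $c_0$, the factor $e^{C'|s|r}$ is absorbed by the decay of $e^{sv}$ on the deformed contour. The remainders thus contribute $O(\eta)$ to the derivatives of $\Phi$.

For $\tilde R$ the arc $\Gamma$ can be closed to a circle with an exponentially small error. The residue at $s=0$ gives $\Phi_v=-1$, $\Phi_\theta=0$ and $\Phi_r=1+2/(r-r_-)$. Since $z=r-r_-+O(1/v)$, this proves (14).

## Appendix B: Estimates for the self-gravitating flow

Given $Z$ and $M$ at one time, the radial equations in (19), (20) and the conditions (22) determine $\beta$, $m$ and $P$ by quadratures. What remains is a transport equation for $Z$, coupled to the equation for $m_v$ at $r=1$. The Bianchi identity propagates the latter to all $r$.

At $r=1$ we have $\dot\mu\ge-\epsilon^2e^\beta Z^2\mu^2$, so $\mu\ge0$ is preserved and $g(v,1)\le0$. As long as $g(v,L)>0$, no characteristic enters the interval. The usual iteration along characteristics (cf. [19]) then gives a unique smooth solution, which continues while $Z$ and $M$ stay bounded.

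We use a continuity argument. Suppose that on some interval starting at $v_0$, and contained in $v\le c_1\epsilon^{-2}$,

$$
|Z|\le K/z,\qquad |\dot M/\epsilon^2-1|\le\tfrac14+Kv^{-1/2}. \tag{B1}
$$

We choose $K$ large, then $c_1$ so that $K^2\sqrt{c_1}$ is small, and finally $\epsilon$ small. Implicit constants below depend only on $L$ and $K_0$. Time integrals are restricted to the interval where (B1) holds. We write $\xi=r-1$ and

$$
\Delta=r^2-2Mr+1,\qquad r_c=1-b,\qquad \Delta_c=\Delta(r_c)=-2\dot b .
$$

### 1. The Riccati equation

Let $v_c=\epsilon^{-2/3}$. From (B1) we get $\mu\le3c_1$, and

$$
|\dot M|\le2\epsilon^2,\qquad \mu\ge\epsilon^2v/2\qquad\text{for } v\ge v_c . \tag{B2}
$$

Equation (24) implies $2/v\le b\le1/2$. The function $\chi=v\Delta_c/b$ satisfies $|\chi(v_0)|\le3$ and

$$
\dot\chi=-\Big(\frac b2-\frac1v+\frac\mu b\Big)\chi-\frac{2v\dot M(1-b)}{b}.
$$

The bracket is at least $\mu/b$. For $v\le v_c$ the last term is bounded by $v^2|\dot M|$, whose integral is $O(1)$. For $v\ge v_c$ it is bounded by $8\mu/b$, so $|\chi|$ decreases whenever it exceeds $8$. Thus $\chi$ is bounded.

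Since $\Delta_c=b^2-2\mu(1-b)$, this gives the first two of the relations

$$
|\Delta_c|\lesssim\frac bv,\qquad b\asymp\frac1v+\sqrt\mu,\qquad b\gtrsim\epsilon^{2/3},\qquad \frac{\epsilon^2}{b}\lesssim\frac{\sqrt{c_1}}{v}. \tag{B3}
$$

The last two follow from $b\ge2/v$ for $v\le v_c$ and from (B2) for $v\ge v_c$.

### 2. The metric and the residuals

Let $f_*=\Delta/r^2$. By (B3), $|f_*|\lesssim\xi^2+\mu\lesssim z^2$ and $|f_*'|\lesssim z$. From (20),

$$
(m-M)_r=\epsilon^2Z^2\Big(\frac{f_*}2-\frac{m-M}{r}\Big).
$$

Integrating this and the equation for $\beta$, with (B1), gives

$$
|\beta|\le K^2\epsilon^2/z,\qquad |m-M|\lesssim K^2\epsilon^2\xi . \tag{B4}
$$

Hence $|f|\lesssim z^2$ and $|m_r|+|f\beta_r|\lesssim K^2\epsilon^2$, so that

$$
g=e^\beta f_*+O(K^2\epsilon^2\xi),\qquad g_r=e^\beta f_*'+O(K^2\epsilon^2). \tag{B5}
$$

A direct calculation with (23) and (24) gives

$$
\tfrac12f_*Z_*=\frac{r^2-r_+^2}{2r}+\frac{MJ}{r},\qquad J=r_c-r_-+\frac{\Delta_c}{z}, \tag{B6}
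$$

$$
\partial_vZ_*+\tfrac12(f_*Z_*)_r-\frac{P_*}{r}=\frac{2r\dot M}{z}+\frac{M\Delta_c(r^2-1)}{rz^2}-\frac{MJ}{r^2}. \tag{B7}
$$

We have $|r_c-r_-|=|\Delta_c|/(r_+-r_c)\le|\Delta_c|/b$ and $r^2-1\lesssim z$. So $J$ and the right side of (B7) are $O(1/v)$. By (B3)–(B5), replacing $f_*$ by $g$ adds terms $O(K^2\epsilon^2/z)=O(1/v)$.

The errors $U=Z-Z_*$ and $\Pi=P-P_*$ therefore obey

$$
U_v+\tfrac12(gU)_r=\frac\Pi r+F_1,\qquad \Pi_r=\frac{gU}{2r}+F_2,\qquad \big(\Pi+\tfrac12gU\big)_{r=L}=F_3, \tag{B8}
$$

with $|F_i|\lesssim1/v$. The last relation is (22), because $P+gZ/2=-r\psi_v$.

### 3. Weighted energy

For any weights $W(r)$ and $q(r)$, Eq. (B8) implies

$$
(WU^2)_v+\big(\tfrac12WgU^2-q\Pi^2\big)_r+\mathcal Q=2WUF_1-2q\Pi F_2, \tag{B9}
$$

$$
\mathcal Q=\tfrac12(g_rW-gW')U^2-\frac{2W-qg}{r}\,U\Pi+q'\Pi^2 .
$$

Put $f_0=\xi^2/r^2$. For $j=1/2$ and $j=3/2$ we choose

$$
W=\tfrac12\omega f_0\asymp\xi^{2-j},\qquad \omega=L+e^{-\kappa\xi}\xi^{-j},\qquad q=L-e^{-\kappa\xi}(L-\xi^{1/4}).
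$$

If $g$ were equal to $f_0$, the quadratic form would be

$$
\mathcal Q_0=-\omega'\Big(\frac{f_0U}{2}\Big)^2-\frac{2(\omega-q)}{r}\,\frac{f_0U}{2}\,\Pi+q'\Pi^2 .
$$

Its coefficients satisfy

$$
-\omega'=e^{-\kappa\xi}\xi^{-j}\Big(\kappa+\frac j\xi\Big),\quad q'\ge e^{-\kappa\xi}\Big(\kappa+\frac{\xi^{-3/4}}4\Big),\quad 0<\omega-q\le L^3e^{-\kappa\xi}\xi^{-j}.
$$

Consequently

$$
\frac{-\omega'q'}{(\omega-q)^2}\ge L^{-6}\Big(\kappa^2\xi^j+\tfrac18\xi^{j-7/4}\Big).
$$

Since $j<7/4$, we can fix $\kappa=\kappa(L)$ so that this exceeds $4$ everywhere. Then $\mathcal Q_0\gtrsim\xi WU^2+\xi^{-3/4}\Pi^2$.

Passing from $f_0$ to $f_*=f_0-2\mu/r$ adds $\mu(rW)'U^2/r^2$ to the diagonal part. Near $\xi=0$ this term is positive and comparable to $\mu WU^2/\xi$. Elsewhere it is absorbed by $\mathcal Q_0$, because $\mu$ is small. The weight of $U^2$ thus improves to

$$
G=(\xi^2+\mu)\,\xi^{1-j}.
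$$

By (B5), passing from $f_*$ to $g$ multiplies the coefficient of $U^2$ by $e^\beta\simeq1$ and adds $O(K^2\epsilon^2W)$ to it.

The two replacements together change the coefficient of $U\Pi$ by

$$
O\big(\mu+|\beta|(\xi^2+\mu)+K^2\epsilon^2\xi\big).
$$

The square of this quantity is much smaller than $\xi^2+\mu\lesssim G\xi^{-3/4}$, so it is absorbed as well. For some $c_2>0$ we obtain

$$
\mathcal Q\ge c_2\big(GU^2+\xi^{-3/4}\Pi^2\big)-CK^2\epsilon^2WU^2 .
$$

Now integrate (B9). The flux vanishes at $r=1$, where $W=q=0$. At $r=L$ it equals

$$
\omega\,\frac{f_0}{g}\Big(\frac{gU}2\Big)^2-q\Big(F_3-\frac{gU}2\Big)^2\ge-CF_3^2,
$$

because $\omega>q$ and $g$ is close to $f_0$ there. The source terms are absorbed by the Cauchy-Schwarz inequality at a cost $O(v^{-2})$, since $W^2/G\lesssim\xi^{1-j}$ is integrable. The Gronwall factor $\exp(CK^2c_1)$ is bounded. With

$$
E_j=\int_1^LWU^2dr,\qquad I_j=\int_1^L\big(GU^2+\xi^{-3/4}\Pi^2\big)dr,
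$$

we find, for $v'\le v$,

$$
E_j(v)+\int_{v'}^vI_j\,dv''\lesssim E_j(v')+\frac1{v'} . \tag{B10}
$$

The data (25) give $E_{3/2}(v_0)\lesssim1$ and $E_{1/2}(v_0)\lesssim1/v_0$. Since $E_{1/2}\lesssim I_{3/2}$, Eq. (B10) with $j=3/2$ shows that $\int E_{1/2}\,dv\lesssim1$.

We next use the mean value argument of [20]. For $v\ge2v_0$ there is a time $v'\in[v/2,v]$ with $E_{1/2}(v')\lesssim1/v$. For $v<2v_0$ we take $v'=v_0$. Then (B10) with $j=1/2$ bounds the integral of $I_{1/2}$ over all times later than $v$ by $O(1/v)$.

Let $n(v)=\max_r|\Pi|$. For $j=1/2$ the ratio $g^2/G\lesssim\xi^{-1/2}$ is integrable. The second equation in (B8) therefore gives $n^2\lesssim I_{1/2}+v^{-2}$, and so

$$
\int_{v'\ge v}n^2\,dv'\lesssim\frac1v . \tag{B11}
$$

### 4. Pointwise bounds

The relative error $\sigma=U/Z_*$ satisfies

$$
D\sigma=-\nu\sigma+\frac{F_1\sigma+\Pi/r+F_1}{Z_*},\qquad \nu=\frac{P_*}{rZ_*}\ge\frac{z}{r^2(z+2M)},
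$$

and $1/Z_*\le2\nu\lesssim1$. Recall that $z\ge2/v$, that $r\le1+z$, and that $M$ is close to $1$. Hence $\nu\ge0.9/v$ for $v\ge v_1$, where $v_1$ depends only on $L$ and $K_0$. After increasing $v_1$ to make $F_1$ small, we have

$$
D\sigma^2\le-\tfrac43\nu\sigma^2+C(n^2+v^{-2}),\qquad\text{so}\qquad D\big(v^{6/5}\sigma^2\big)\lesssim v^{6/5}(n^2+v^{-2}).
$$

Every outgoing ray, traced backwards, reaches $v=v_0$ inside the interval. If $v_0<v_1$, the Gronwall inequality and (B11) bound $\sigma$ on $[v_0,v_1]$. For later times we integrate along the ray and apply (B11) on dyadic intervals. This yields $v^{6/5}\sigma^2\lesssim v^{1/5}$, that is, $|\sigma|\lesssim v^{-1/2}$.

Since $gZ_*$ is bounded, $|gU|\lesssim v^{-1/2}$. The last two relations in (B8) then give $|\Pi|\lesssim v^{-1/2}$. Finally, (20) and (B6) give

$$
\dot M=\epsilon^2\big[r_+^2+O(v^{-1/2})\big],\qquad r_+^2=1+O(\sqrt{c_1}).
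$$

None of the implicit constants depends on $K$. For large $K$ both inequalities in (B1) are therefore strict. They hold initially by (25) and the same computation of $\dot M$. Hence they persist, and the solution exists, up to $v=c_1\epsilon^{-2}$. This proves (26). The bounds (27) follow from (B3) and (B4), and (28) for $r\le L$ follows from (21).

### 5. Continuation to large distances

In double null coordinates the spherically symmetric equations are semilinear wave equations in two dimensions. They can therefore be solved outwards from the timelike surface $r=L$. The solution continues while $f$ is bounded away from zero and $m$, $\hat P=e^{-\beta}P$ and $\hat Z=fZ/2$ stay bounded. From (19) and (20),

$$
\frac{d\hat P}{dr}=\frac{\hat Z}{r}-\frac{4\epsilon^2\hat Z^2\hat P}{f^2r},\qquad \frac{d\hat Z}{dr}=\frac{\hat P}{r}-\frac{4\epsilon^2\hat P^2\hat Z}{f^2r},
$$

along ingoing and outgoing rays, respectively.

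Assume provisionally that $|\hat P|,|\hat Z|\le2r$ and $f\ge1/8$. A point $(v,r)$ then depends only on the segment $[v-Cr,v]$ of the surface $r=L$. For $r\le c_1\min(v-v_0,\epsilon^{-1})$ this segment lies later than both $v_0$ and $v/2$. On it $M$ varies by $O(\epsilon^2r)$, so $r_+$ varies by $O(\epsilon\sqrt r)$.

We freeze $r_+$ at the time $v$. The functions $(r^2\pm r_+^2)/2r$ solve the above system for $\epsilon=0$. Let $\delta(r')$ be the largest deviation of $\hat P$ and $\hat Z$ from them at radius $r'$ in the domain of dependence. Then

$$
\delta(r')\le C\big(v^{-1/2}+\epsilon r\big)+\int_L^{r'}\Big(\frac{\delta(t)}{t}+C\epsilon^2t^2\Big)dt .
$$

The Gronwall inequality gives $\delta(r')\lesssim r'(v^{-1/2}+\epsilon r)$, and (20) gives $m-M=O(\epsilon^2r^3)$. For small $c_1$ these bounds improve the provisional assumptions, so the solution exists in the stated region. Finally, $\rho=4\rho_\infty\hat P\hat Z/(fr^2)$ and $z=r-r_-+O(1/v)$, which proves (28) there.
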